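\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage,array,titlesec}
\titleformat{\section}{\normalsize\bfseries}{\thesection}{1em}{}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Exa}[subsection]{Example}
\newtheorem{Rem}[subsection]{Remark}
\newtheorem{Par}[subsection]{}

\newcommand{\V}{\mathscr{V}}
\newcommand{\uV}{\underline{\mathscr{V}}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\aff}{\mathrm{aff}}
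\newcommand{\op}{\mathrm{op}}
\newcommand{\Alg}[1]{#1\textnormal{-Alg}}
\newcommand{\Mod}[1]{#1\textnormal{-Mod}}
\newcommand{\Aff}[1]{#1\textnormal{-Aff}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\large\textbf{Necessary and sufficient conditions in the\\ commutant theorem for convex spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the preordered rings $R$ in a cartesian closed category for which the theories of $R$-convex spaces and of pointed $R_+$-modules are mutual commutants. Lucyshyn-Wright proved that this holds when $R$ is strong and is bounded, archimedean and dyadic on a class of generators. Our characterization makes no assumption on $R$. Under a single first-order condition, implied by his hypotheses, we compute the commutant and the associated functional distribution monad. For bounded unperforated rings we show that the archimedean hypothesis is necessary, and we find the exact replacement for the dyadic one. Without boundedness no criterion in terms of elements is possible: the class in question is complete coanalytic, even among countable rings of real-valued functions. The commutant theorem is shown to hold for the Dedekind reals in every Grothendieck topos and to fail for the line in Dubuc's topos of germ-determined $C^\infty$-rings.
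\end{abstract}

\section{Introduction}

The \textit{commutant} of an algebraic theory with respect to one of its algebras, defined by Wraith \cite{Wr}, consists of the operations on that algebra that are homomorphisms. Lucyshyn-Wright extended this notion to theories enriched in a closed category $\V$ \cite{Cmt} and used it to construct \textit{functional distribution monads} \cite{FD}, among which are monads of measures, of Schwartz distributions and of filters. Identifying such a monad requires knowledge of a commutant. For probability measures the relevant theory is that of convex spaces over a preordered ring $R$ in a cartesian closed category $\V$. One expects its commutant with respect to $R_+$ to be the theory of pointed right $R_+$-modules. This means that, internally, every map $R_+^n\to R_+$ preserving convex combinations has the form
$$x\longmapsto u_0+x_1u_1+\dots+x_nu_n\qquad(u_0,\dots,u_n\ge0).$$
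When this is so the two theories are mutual commutants, and $R$ is said to have the \textbf{commutant property}.

The commutant theorem \cite[10.6]{FD} establishes this property under the following hypotheses. The inclusion $R_+\hookrightarrow R$ is a strong monomorphism, and $\V$ has a generating class of objects $G$ for which $\V(G,R)$ is \textit{bounded} (each positive element lies below a natural number), \textit{archimedean}, and \textit{dyadic} ($2$ has a positive inverse). For commutative $R$ it is deduced in \cite[10.7]{FD} that the functional distribution monad is given by
\begin{equation}\label{eq:D}
D(V)=\Mod{R_+}^*([V,R_+],R_+).
\end{equation}
The proof transfers a theorem for $\V=\Set$ from \cite[10.20]{Cvx}, whose final version allows any integer $d\ge2$ in place of $2$. The hypotheses of \cite[10.6]{FD} are used again in \cite[16.2.3]{Bif}, and mutual commutants have since been related to stable dual adjunctions \cite{Dual}.

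In the present paper we determine when the commutant property holds. There are four main results.

\medskip\noindent\textbf{(I) Arbitrary preordered rings} (\ref{thm:char}). \textit{A preordered ring in $\V$ has the commutant property if and only if it is auto-archimedean, it has no nonzero Boolean element, and affine maps $R_+\to R_+$ are determined by their values at $0$ and $1$.} The first two conditions are first-order (\ref{def:abc}), and the second is automatic in the absence of $2$-torsion.

\medskip\noindent\textbf{(II) Rings with enough denominators} (\ref{thm:den}). Suppose that, for each $x\ge0$, the elements $c\ge0$ with $cx\le1$ are jointly cancellable. \textit{Then the commutant property is equivalent to the auto-archimedean condition alone. For commutative $R$, formula \eqref{eq:D} holds whether or not that condition is satisfied.} This contains \cite[10.5, 10.6, 10.7]{FD} and \cite[10.20]{Cvx}. It requires no generators, and $R$ need not be strong, bounded, archimedean or dyadic.

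\medskip\noindent\textbf{(III) Bounded rings} (\ref{thm:bdd}). Retain the strongness and boundedness in \cite[10.6]{FD}, and replace the other two hypotheses by an unperforation condition that follows from either of them. \textit{Then $R$ has the commutant property if and only if each $\V(G,R)$ is archimedean and the elements $c\ge0$ with $2c\le1$ are jointly cancellable.} Unperforation cannot be omitted (\ref{exa:perf}).

\medskip\noindent\textbf{(IV) Unbounded rings} (\ref{thm:wild}). The third condition in (I) quantifies over maps, and one would prefer a criterion in terms of elements, as in (III). None exists. \textit{No sentence of the infinitary logic $L_{\omega_1\omega}$ characterizes the commutant property, even among the countable commutative rings in $\Set$ that satisfy every hypothesis of \textnormal{\cite[10.6]{FD}} except boundedness.}

\medskip
These results settle the following cases, among others.
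\begin{center}\small
\begin{tabular}{|>{\raggedright}p{5.2cm}|>{\raggedright}p{5.6cm}|>{\raggedright\arraybackslash}p{3.6cm}|}
\hline
$\V$ & $R$ & Commutant property\\ \hline\hline
$\Set$ & a subring of $\RR$ & iff $R\ne\ZZ$\\ \hline
$\Set$ & $\ZZ[t]$, ordered pointwise on $[\alpha,\beta]$ & iff $\beta-\alpha<4$\\ \hline
$\Set$ & any totally ordered division ring & yes\\ \hline
$\Set$ & $C(X)$, for any space $X$ & yes\\ \hline
any Grothendieck topos & the Dedekind reals & yes\\ \hline
sheaves on closed $C^\infty$-rings & the line & yes\\ \hline
sheaves on germ-determined $C^\infty$-rings & the line & no, but \eqref{eq:D} holds\\ \hline
\end{tabular}
\end{center}

For $\V=\Set$ there is an earlier characterization of the commutant property in \cite[10.10]{Cvx}. The division of the problem into an extension property for affine maps and a condition of archimedean type on their coefficients goes back to \cite[\S10]{Cvx}, and we follow it here. Result (I) holds in every $\V$ and involves maps of one variable only. The hypothesis of (II) is modelled on Utumi's rings of quotients \cite{Ut}. The proof of (III) uses the classical representation of bounded archimedean rings by real functions. That of (IV) uses $p$-adic rigidity, a device familiar from the work of Corner \cite{Co}; a comparable theorem for endorigid abelian groups is due to Paolini and Shelah (see \cite{PS}).

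In \S\ref{sec:back} we fix notation and recall what is needed from \cite{FD}. Results (I)--(IV) are proved in \S\S\ref{sec:char}--\ref{sec:wild}, respectively, with examples following the theorems on which they depend.

\section{General background and notation}\label{sec:back}

\begin{Par}[\textbf{Preordered rings}]
As in \cite[\S\S7--10]{FD}, $\V$ is a locally small cartesian closed category with equalizers, countable colimits, and countable intersections of strong subobjects. Rings and rigs are unital and need not be commutative. A \textbf{preordered ring} in $\V$ is a ring $R$ together with a subrig $R_+$, which we usually denote by $S$. It is \textbf{strong} if $S\hookrightarrow R$ is a strong monomorphism. Elements of $S$, including $0$, are called \textit{positive}, and $r\le r'$ means that $r'-r$ is positive.

A preordered ring in $\Set$ is \textbf{archimedean} if $r\le0$ whenever $\{nr\mid n\in\NN\}$ has an upper bound; here $0\in\NN$. It is \textbf{bounded} if each positive element is $\le n$ for some $n\in\NN$. The \textit{firmly archimedean} rings of \cite{Cvx,FD} are those with both properties.
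\end{Par}

\begin{Par}[\textbf{Elements at a stage}]\label{par:stage}
An \textit{element of $A$ at stage $X$} is a morphism $X\to A$, and we write $A(X)=\V(X,A)$. A \textit{later stage} is a morphism $Y\to X$. Elements are restricted to later stages by composition, without change of notation. Each $R(X)$ is a preordered ring in $\Set$ with positive part $S(X)$. We adopt the usual convention:
\begin{center}
\textit{in a condition on data at stage $X$, `for all' ranges over elements at all later stages.}
\end{center}
When $\V=\Set$, the conditions below can be checked pointwise and have their ordinary meaning.

By the Yoneda lemma, an element $h$ of the internal hom $\uV(A,B)$ at stage $X$ amounts to a rule assigning to each $a\in A(Y)$, at each later stage $Y$, an element $h(a)\in B(Y)$, compatibly with restriction. Suppose that $A$ and $B$ are algebras for a discretely finitary theory $\T$ \cite[\S3.2]{FD}. The subobject $\Alg{\T}(A,B)$ of $\uV(A,B)$ is the joint equalizer of the pairs $\uV(A,B)\rightrightarrows\uV(\T(n,1)\times A^n,B)$ that express preservation of the operations \cite[4.11]{Cmt}. Hence $h$ lies in it if and only if $h(\omega(a_1,\dots,a_n))=\omega(ha_1,\dots,ha_n)$ for all $n$, all $\omega$ in $\T(n,1)$ and all $a_i$ in $A$.
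\end{Par}

\begin{Par}[\textbf{Affine maps and the commutant property}]\label{par:cp}
For a rig $S$ in $\V$, the operations of the theory $\Mat_S^\aff$ are the combinations $\sum a_ix_i$ with $a_i$ in $S$ and $\sum a_i=1$. We call these \textit{convex combinations}, and we call a map \textbf{affine} if it preserves them. The commutant of $\Mat_S^\aff$ with respect to $S$ has as its object of $n$-ary operations the object $\Aff{S}(S^n,S)$ of affine maps. The canonical morphism into this commutant from the theory $\Mat^*_{S^\op}$ of pointed right $S$-modules has components
$$\Phi_n:S^{1+n}\to\Aff{S}(S^n,S),\qquad \Phi_n(u)(x)=u_0+\textstyle\sum_{i=1}^n x_iu_i .$$
The theory $\Mat_S^\aff$ is always the commutant of $\Mat^*_{S^\op}$ \cite[9.3]{FD}. The two are therefore mutual commutants precisely when every $\Phi_n$ is invertible \cite[10.3]{FD}, that is, bijective on elements at every stage. In that case we say that $S$ has the \textbf{commutant property}, and we say the same of $R$ if $S=R_+$. We write $e_1,\dots,e_n$ for the standard basis of $S^n$.
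\end{Par}

\begin{Par}[\textbf{Functional distributions}]\label{par:fd}
Let $R$ be commutative and let $\T=\Mat^\aff_S$. The functional distribution monad of the positive $R$-convex context is $D(V)=\Alg{\T^\perp}([V,S],S)$, where $[V,S]$ is $\uV(V,S)$ with the pointwise operations \cite[4.3, 4.5]{FD}. By \ref{par:stage}, an element $\mu$ of $\uV([V,S],S)$ lies in $D(V)$ if and only if
\begin{equation}\label{eq:mu}
\mu(f(\varphi_1,\dots,\varphi_n))=f(\mu\varphi_1,\dots,\mu\varphi_n)
\end{equation}
for all affine $f:S^n\to S$ and all $\varphi_i$ in $[V,S]$. It lies in $\Mod{S}^*([V,S],S)$ if and only if it is $S$-linear and preserves $1$, which is to say that \eqref{eq:mu} holds for all $f$ of the form $\Phi_n(u)$.
\end{Par}

A class $\G$ of objects is \textit{generating} if, for each $X$, the morphisms $G\to X$ with $G\in\G$ are jointly epimorphic. Equations can then be tested at stages in $\G$. For strong rings the same is true of inequalities:

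\begin{Lem}\label{lem:gen}
Let $R$ be strong, let $\G$ be generating, and let $u\in R(X)$. If the restriction of $u$ along every $G\to X$ with $G\in\G$ is positive, then $u$ is positive.
\end{Lem}
\begin{proof}
The pullback of $S\hookrightarrow R$ along $u$ is a strong monomorphism into $X$ through which every such $G\to X$ factors. It is therefore epimorphic, and so invertible.
\end{proof}

\section{A characterization of the commutant property}\label{sec:char}

We begin with a reduction that is valid for all rigs.

\begin{Prop}\label{prop:two}
A rig $S$ in $\V$ has the commutant property if and only if $\Phi_2$ is invertible.
\end{Prop}
\begin{proof}
Suppose that $\Phi_2$ is invertible. Clearly $\Phi_0$ is invertible. If $n\ge1$ and $\Phi_n(u)=\Phi_n(u')$, then evaluation at the elements $se_i$ gives $\Phi_2(u_0,u_i,0)=\Phi_2(u'_0,u'_i,0)$ for each $i$, so $u=u'$.

We prove surjectivity by induction on $n$. Let $f:S^n\times S\to S$ be affine, at stage $X$. Applying the hypothesis to $(s,t)\mapsto f(0,s)$ and putting $t=0$, we find $u\in S(X)$ with $f(0,s)=f(0,0)+su$ for all $s$. For $x$ in $S^n$ at a later stage, the map $(s,t)\mapsto f(tx,s)$ is affine, so $f(tx,s)=v_0+sv_1+tv_2$ for some $v_0,v_1,v_2$. Putting $t=0$ gives $v_1=u$, since $\Phi_1$ is injective. Putting $t=1$ now gives $f(x,s)=f(x,0)+su$, and the inductive hypothesis applies to $f(-,0)$.
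\end{proof}

From now on $R$ is a preordered ring in $\V$ and $S=R_+$.

\begin{Def}\label{def:abc}
An element $w\ge0$ is \textbf{Boolean} if $x^2w=xw$ for all $x\ge0$ and $abw=0$ for all $a,b\ge0$ with $a+b\le1$. We consider the following conditions, each required at every stage.
\begin{enumerate}
\item[(A)] $R$ is \textbf{auto-archimedean}: if $u_0+su\ge0$ for all $s\ge0$, then $u\ge0$.
\item[(B)] Every Boolean element is zero.
\item[(C)] Two affine maps $S\to S$ that agree at $0$ and at $1$ are equal.
\end{enumerate}
\end{Def}

\begin{Rem}\label{rem:abc}
Taking $x=2$ shows that a Boolean element satisfies $2w=0$. Thus (B) holds if $R$ has no $2$-torsion or if its preorder is antisymmetric. An archimedean ring in $\Set$ satisfies (A), as one sees by taking $s\in\NN$. By \ref{lem:gen}, a strong $R$ satisfies (A) as soon as $R(G)$ does so in $\Set$ for all $G$ in a generating class.
\end{Rem}

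\begin{Lem}\label{lem:xyw}
Suppose that $R$ has the commutant property. Let $w\ge0$ satisfy $xyw=yxw$ for all $x,y\ge0$, and $abw=0$ for all $a,b\ge0$ with $a+b\le1$. Then $w=0$.
\end{Lem}
\begin{proof}
For $x,y,z\ge0$ we have $xyzw=yzxw=yxzw$. Hence the positive factors standing before $w$ in a product may be permuted freely. Let $a_1,\dots,a_k\ge0$ have sum $1$. Then $a_ia_jw=0$ for $i\ne j$, and so $a_i^2w=a_iw$. For all $x_i,y_i\ge0$ it follows that
$$\Bigl(\sum_ia_ix_i\Bigr)\Bigl(\sum_ja_jy_j\Bigr)w=\sum_{i,j}x_iy_ja_ia_jw=\sum_ia_ix_iy_iw .$$
Thus $f(x,y)=xyw$ is an affine map $S^2\to S$, and so $f=\Phi_2(u)$ for some $u$. As $f$ vanishes at $0,e_1,e_2$, we have $u=0$. Hence $w=f(1,1)=0$.
\end{proof}

\begin{Thm}\label{thm:char}
A preordered ring in $\V$ has the commutant property if and only if it satisfies \textnormal{(A)}, \textnormal{(B)} and \textnormal{(C)}.
\end{Thm}
\begin{proof}
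Assume the commutant property. Then (C) is clear. If $u_0+su\ge0$ for all $s\ge0$, then $s\mapsto u_0+su$ is an affine map $S\to S$ and so equals $\Phi_1(v_0,v_1)$ with $v_0,v_1\ge0$. Evaluation at $0$ and $1$ gives $u=v_1$, proving (A). If $w$ is Boolean, then expanding $(x+y)^2w=(x+y)w$ gives $xyw=-yxw$, and this equals $yxw$ because $2w=0$. Hence $w=0$ by \ref{lem:xyw}.

Conversely, assume (A), (B) and (C). If $h:S\to S$ is affine, at any stage, then the affine maps $s\mapsto h(s)+sh(0)$ and $s\mapsto h(0)+sh(1)$ agree at $0$ and $1$. By (C) and then (A),
\begin{equation}\label{eq:unary}
h(s)=h(0)+s\bigl(h(1)-h(0)\bigr)\qquad\text{and}\qquad h(1)-h(0)\ge0 .
\end{equation}
Now let $f:S^2\to S$ be affine, and put
$$u_0=f(0,0),\quad u_1=f(1,0)-u_0,\quad u_2=f(0,1)-u_0,\quad w=f(1,1)-u_0-u_1-u_2 .$$
By \eqref{eq:unary}, the $u_i$ are positive, $f(0,y)=u_0+yu_2$, and $f(1,y)=u_0+u_1+y(u_2+w)$. For each $y\ge0$, at a later stage, we apply \eqref{eq:unary} to $f(-,y)$ and obtain
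$$f(x,y)=u_0+xu_1+yu_2+xyw\qquad\text{and}\qquad u_1+yw\ge0 .$$
So $w\ge0$ by (A). Applying \eqref{eq:unary} to $x\mapsto f(x,x)$ gives $x^2w=xw$. If $a,b\ge0$ and $a+b\le1$, then $(a,b)$ is a convex combination of $e_1,e_2,0$, so $f(a,b)=u_0+au_1+bu_2$ and $abw=0$. Thus $w$ is Boolean, and $w=0$ by (B). This shows that $\Phi_2$ is surjective at every stage. It is injective because $u$ can be recovered from $\Phi_2(u)$ by subtraction, and \ref{prop:two} completes the proof.
\end{proof}

Each of the three conditions is needed, as we show in \ref{exa:indep}.

\section{Preordered rings with enough denominators}\label{sec:den}

\begin{Def}
A \textbf{denominator} of an element $x\ge0$ is an element $c\ge0$ with $cx\le1$. We say that $R$ \textbf{has enough denominators} if, for all $x,y,z\ge0$ at any stage,
$$\bigl(cy=cz\ \text{ for all denominators $c$ of $x$}\bigr)\ \Longrightarrow\ y=z .$$
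\end{Def}

For an affine map $f:S^n\to S$ we define the \textbf{defect} $\delta_f:S^n\to R$ by
$$\delta_f(x)=f(x)-f(0)-\textstyle\sum_ix_i\bigl(f(e_i)-f(0)\bigr).$$
It is affine, it vanishes at $0,e_1,\dots,e_n$, and its values are differences of positive elements.

\begin{Lem}\label{lem:def}
If $c$ is a denominator of $1+\sum_ix_i$, then $c\,\delta_f(x)=0$.
\end{Lem}
\begin{proof}
Both $1-c$ and $1-\sum_icx_i$ are positive, so $cx$ is a convex combination in two ways:
$$cx\;=\;c\cdot x+(1-c)\cdot0\;=\;\textstyle\sum_i(cx_i)\cdot e_i+\bigl(1-\sum_icx_i\bigr)\cdot0 .$$
The first gives $\delta_f(cx)=c\,\delta_f(x)$ and the second gives $\delta_f(cx)=0$.
\end{proof}

\begin{Thm}\label{thm:den}
Let $R$ be a preordered ring in $\V$ with enough denominators.
\begin{enumerate}
\item At every stage, the affine maps $S^n\to S$ are exactly the maps $x\mapsto u_0+\sum_ix_iu_i$, with $u$ in $R^{1+n}$, all of whose values are positive. The coefficients $u_i$ are unique.
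\item $R$ has the commutant property if and only if it is auto-archimedean.
\item If $R$ is commutative, then $D(V)=\Mod{S}^*([V,S],S)$ for every object $V$.
\end{enumerate}
\end{Thm}
\begin{proof}
By \ref{lem:def} and the hypothesis, $\delta_f=0$ for every affine $f$. This proves 1, with $u_0=f(0)$ and $u_i=f(e_i)-f(0)$. Since $u_0+su_i=f(se_i)\ge0$ for all $s\ge0$, condition (A) forces $u_i\ge0$. With \ref{thm:char} this proves 2.

For 3, we have $D(V)\subseteq\Mod{S}^*([V,S],S)$ by \ref{par:fd}. Conversely, let $\mu$ be $S$-linear and preserve $1$, and let $f$ and the $\varphi_i$ be as in \eqref{eq:mu}. Since $\delta_f=0$, the equation
$$f(\varphi_1,\dots,\varphi_n)+\textstyle\sum_i\varphi_if(0)=1\cdot f(0)+\sum_i\varphi_if(e_i)$$
holds in $[V,S]$. All its coefficients are positive, so we may apply $\mu$. Using $\delta_f=0$ once more, we get
\begin{align*}
\mu(f(\varphi_1,\dots,\varphi_n))+\textstyle\sum_i\mu(\varphi_i)f(0)&=f(0)+\textstyle\sum_i\mu(\varphi_i)f(e_i)\\
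&=f(\mu\varphi_1,\dots,\mu\varphi_n)+\textstyle\sum_i\mu(\varphi_i)f(0).
\end{align*}
Cancellation in $R$ yields \eqref{eq:mu}.
\end{proof}

\begin{Prop}\label{prop:suff}
$R$ has enough denominators in each of the following cases.
\begin{enumerate}
\item $R_+=R$.
\item For every $x\ge0$, the element $1+x$ has a positive inverse.
\item There is a generating class $\G$ such that, for each $G\in\G$, the ring $R(G)$ is bounded and some integer $d\ge2$ has a positive inverse in it.
\end{enumerate}
\end{Prop}
\begin{proof}
In cases 1 and 2, each $x\ge0$ has an invertible denominator, namely $1$ or $(1+x)^{-1}$. In case 3 it suffices to prove $y=z$ after restriction to each $G\in\G$. There $x\le d^k$ for some $k$, and $d^{-k}$ is an invertible denominator.
\end{proof}

In view of \ref{rem:abc}, case 1 recovers \cite[10.5]{FD}, and case 3 recovers \cite[10.6, 10.7]{FD} and \cite[10.20]{Cvx}. The next examples come from case 2.

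\begin{Exa}[\textbf{Unbounded and non-archimedean rings}]\label{exa:fields}
The ring $C(X)$ of continuous real functions on any space, and the ring $C^\infty(M)$ for any manifold, are archimedean and satisfy \ref{prop:suff}(2). They therefore have the commutant property. So does every totally ordered division ring. Indeed, suppose that $u_0+su\ge0$ for all $s\ge0$, so that $u_0\ge0$. If $u<0$, then $s=(1+u_0)(-u)^{-1}$ gives $-1\ge0$, which is absurd. Hence (A) holds.
\end{Exa}

\begin{Exa}[\textbf{The Dedekind reals}]
Let $R$ be the Dedekind real numbers in a Grothendieck topos, with $x\ge0$ meaning $\neg(x<0)$. Strictly positive reals have positive inverses, so \ref{prop:suff}(2) applies. The argument in \ref{exa:fields} proves $\neg(u<0)$ constructively, so (A) holds. Thus $R$ has the commutant property, and \eqref{eq:D} holds.

This lies outside the scope of \cite[10.6]{FD} already for sheaves on the space $\RR$. A non-initial sheaf $G$ has nonempty open support, on which there is an unbounded positive continuous function, so $R(G)$ is not bounded.
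\end{Exa}

\begin{Par}[\textbf{The line in a smooth topos}]
Let $\A$ be a full subcategory of the opposite of the category of finitely generated $C^\infty$-rings, containing $C^\infty(\RR)$ and carrying a subcanonical topology. Let $\V$ be its topos of sheaves. The \textit{line} is the sheaf $R$ with $R(C)=C$. In its standard preorder, $u\ge0$ means that $\rho(u)=0$ for every smooth $\rho:\RR\to\RR$ vanishing on $[0,\infty)$. The positive elements form a subrig by a theorem of Qu\^e and Reyes (see \cite[\S I.4]{MR}): a smooth function of $(s,t)$ that vanishes on $[0,\infty)^2$ lies in the ideal generated by such functions $\rho(s)$ and $\rho(t)$.

Recall that an ideal $I\subseteq C^\infty(\RR^m)$ is \textit{closed} if it contains every function whose Taylor series, at each common zero of $I$, is that of a member of $I$. Let $h(t)=e^{-1/t^2}$, with $h(0)=0$.
\end{Par}

\begin{Prop}
Formula \eqref{eq:D} holds for the line in every such topos. The line has the commutant property if every object of $\A$ is presented by a closed ideal. It does not have the commutant property if $\A$ contains $C^\infty(\RR)/(h)$.
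\end{Prop}
\begin{proof}
Choose a smooth $\theta:\RR\to\RR$ with $\theta(t)=(1+t)^{-1/2}$ for $t\ge0$. If $x\ge0$, then $\theta(x)^2$ is a positive inverse of $1+x$. So \ref{thm:den} applies, and it remains to decide (A). Monomorphisms in a topos are strong, so positivity can be tested at representable stages.

Let $C=C^\infty(\RR^m)/I$ with $I$ closed. If $u$ is non-negative on the zero set of $I$, then each $\rho(u)$ has zero Taylor series at every point of that set, so $u\ge0$ in $C$. The converse is clear. Hence $C$ is archimedean, and the second claim follows from \ref{rem:abc}.

Now let $u$ be the class of $t$ in $C^\infty(\RR)/(h)$. For $\rho$ as above, $\rho(1+st)$ vanishes on a neighbourhood of the line $t=0$ in $\RR^2$, so it equals $h(t)g(s,t)$ with $g$ smooth. Since $h(u)=0$, we get $1+su\ge0$ for all $s$, at all later stages. But take $\rho(t)=e^{1/t}$ for $t<0$ and $\rho(t)=0$ otherwise. Then $\rho/h$ is unbounded near $0$, so $\rho(u)\ne0$. Thus $u$ is not positive, and (A) fails.
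\end{proof}

Finitely generated ideals are germ-determined \cite[\S I.4]{MR}. The commutant property therefore fails in Dubuc's topos of sheaves on germ-determined $C^\infty$-rings, as it does in the smooth Zariski topos, although it holds in the Cahiers topos \cite[10.12]{FD}.

\begin{Exa}[\textbf{Failure of the distribution formula}]
Some hypothesis is needed in \ref{thm:den}(3). In convergence spaces take $R=\RR$ and the subspace $S=\{0\}\cup[1,\infty)$. The only convex combinations are projections, so $x\mapsto x^2$ is affine. For $V=[0,1]$, a continuous map $V\to S$ is either zero or everywhere at least $1$. Lebesgue integration is thus a continuous homomorphism of pointed modules $[V,S]\to S$, and it does not commute with squaring.
\end{Exa}

\begin{Exa}[\textbf{Independence of the three conditions}]\label{exa:indep}
Let $\V=\Set$. The ring $\RR^2$ with $S=\{0\}\cup(0,\infty)^2$ satisfies \ref{prop:suff}(2), and it violates only (A): take $u_0=(1,1)$ and $u=(1,0)$. The ring $\ZZ$ violates only (C), since every map $\NN\to\NN$ is affine.

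For (B), let $P=\ZZ[\varepsilon]+2\ZZ[\varepsilon^{-1}]\subseteq\ZZ[\varepsilon,\varepsilon^{-1}]$, totally ordered with $\varepsilon$ a positive infinitesimal. The constant coefficient modulo $2$ is a homomorphism $\pi:P\to\FF_2$ with kernel $\varepsilon P$. Put $R=P\oplus\FF_2w$, with $w^2=0$ and $xw=wx=\pi(x)w$ for $x\in P$, and put $S=P_+\oplus\FF_2w$. If $a,b\in P_+$ and $a+b\le1$, then $a$ or $b$ has constant coefficient $0$. Hence $w$ is Boolean. Condition (A) holds, as one sees by taking $s=2\varepsilon^{-k}$ with $k$ large.

To verify (C), let $f:S\to S$ be affine. Every positive element has a denominator $\varepsilon^k$, so $\delta_f$ takes values in $\FF_2w$ by \ref{lem:def}. Thus $\varepsilon\delta_f=0$. Let $x=x_0+m$ with $x_0\in P_+$ and $m\in\FF_2w$. If $x_0\le1$, then $x$ is a convex combination of $0$ and $1$, so $\delta_f(x)=0$. Otherwise choose $b\in\{0,1-\varepsilon\}$ with $\pi(b)=\pi(x_0)$, and write $x_0-b=\varepsilon s$ with $s\in P_+$. The convex combination
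$$x=\varepsilon\cdot s+(b+m)\cdot1+(1-\varepsilon-b-m)\cdot0$$
gives $\delta_f(x)=\varepsilon\delta_f(s)=0$. So only (B) fails. In particular, $\Phi_2$ cannot be replaced by $\Phi_1$ in \ref{prop:two}.
\end{Exa}

\section{The commutant property for bounded rings}\label{sec:bdd}

We now show that in the bounded setting of \cite[10.6]{FD} the hypothesis of \ref{thm:den} is necessary, and that it takes a simpler form.

\begin{Def}
An element $c$ is \textbf{small} if $c\ge0$ and $2c\le1$. We say that \textbf{small elements separate} if, at every stage, positive elements $y,z$ are equal whenever $cy=cz$ for all small $c$.

A preordered ring in $\Set$ is \textbf{weakly unperforated} if there is an integer $d\ge2$ such that $dr\ge0$ implies $r\ge0$ whenever $r$ is a difference of positive elements.
\end{Def}

A dyadic ring is weakly unperforated. So is an archimedean ring: if $r=y-z$ with $y,z\ge0$ and $2r\ge0$, then $n(-r)\le z$ for all $n\in\NN$, and so $r\ge0$.

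The next lemma is a form of the representation theorem of Stone, Kadison, Krivine and Dubois. We include the standard argument by extreme states (cf.\ \cite{BSS}), since we do not assume commutativity.

\begin{Lem}\label{lem:rep}
Let $B$ be a bounded archimedean preordered ring in $\Set$ with $B=B_+-B_+$. Then $r\ge0$ if and only if $\omega(r)\ge0$ for every monotone ring homomorphism $\omega:B\to\RR$.
\end{Lem}
\begin{proof}
A \textit{state} is a monotone additive map $\omega:B\to\RR$ with $\omega(1)=1$. In a nonzero archimedean partially ordered abelian group with order unit, an element is positive as soon as all states are non-negative on it \cite[Thm.~4.14]{Go}. Suppose that $r$ is not positive. Applying this theorem to $B/(B_+\cap-B_+)$, we find a state that is negative at $r$. The states form a compact convex subset of $\RR^B$, so by the Krein--Milman theorem some extreme state $\omega$ is negative at $r$.

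It remains to show that $\omega$ is multiplicative. For $b\ge1$, the formula $\omega_b(x)=\omega(bx)/\omega(b)$ defines a state. Choosing $n\in\NN$ with $n-b\ge1$, we have
$$\omega=\tfrac{\omega(b)}{n}\,\omega_b+\tfrac{\omega(n-b)}{n}\,\omega_{n-b},$$
so $\omega_b=\omega$. Thus $\omega(bx)=\omega(b)\omega(x)$ for all $b\ge1$, and these $b$ generate $B$ as a group.
\end{proof}

\begin{Thm}\label{thm:bdd}
Let $R$ be a strong preordered ring in $\V$, and let $\G$ be a generating class such that $R(G)$ is bounded and weakly unperforated for each $G\in\G$. The following are equivalent.
\begin{enumerate}
\item $R$ has the commutant property.
\item $R(G)$ is archimedean for each $G\in\G$, and small elements separate.
\item $R$ is auto-archimedean and has enough denominators.
\end{enumerate}
\end{Thm}
\begin{proof}
By \ref{thm:den}, 3 implies 1.

Assume 2. Then (A) holds by \ref{rem:abc}. Let $x,y,z\ge0$ be such that $cy=cz$ for all denominators $c$ of $x$. To prove $y=z$ we may restrict to a stage in $\G$, where $x\le2^k$ for some $k$. If $c_1,\dots,c_k$ are small, at any later stage, then $c_k\cdots c_1x\le(2c_k)\cdots(2c_1)\le1$, and so $c_k\cdots c_1y=c_k\cdots c_1z$. Since $c_k$ is arbitrary and small elements separate, we may remove $c_k$. Removing the other factors in turn gives $y=z$. This proves 3.

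Assume 1. Let $G\in\G$, and suppose that $nr\le b$ in $R(G)$ for all $n\in\NN$. In particular $b$ and $b-r$ are positive. We claim that $b-sr\ge0$ for all $s\ge0$. By \ref{lem:gen} we may suppose that $s$ is given at a later stage $G'\in\G$. Let $d$ witness the weak unperforation of $R(G')$, and choose a power $m$ of $d$ with $s\le m$. Then
$$m(b-sr)=(m-s)b+s(b-mr)\ge0 .$$
Since $b-sr=b+s(b-r)-sb$ is a difference of positive elements, the claim follows. Now (A), which holds by \ref{thm:char}, gives $r\le0$. So each $R(G)$ is archimedean, and \ref{lem:rep} applies to its subring $B(G)=S(G)-S(G)$. Testing with homomorphisms to $\RR$, we obtain the following facts about $B(G)$:
\begin{enumerate}
\item[(i)] squares are positive, and $r^2=0$ implies $r\ge0$;
\item[(ii)] every commutator $xy-yx$ is small;
\item[(iii)] if $a,b\ge0$ and $a+b\le1$, then $ab$ is small.
\end{enumerate}

Suppose that $w\ge0$, at any stage, and that $cw=0$ for all small $c$. The equations required of $w$ in \ref{lem:xyw} can be tested at stages in $\G$, where they follow from (ii) and (iii). Hence $w=0$.

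Finally, let $r$ be a difference of positive elements with $cr=0$ for all small $c$. To prove $r=0$ we may assume that $r\in B(G)$ with $G\in\G$. By (i), the previous paragraph applies to $w=r^2$, so $r^2=0$. By (i) again it applies to $w=r$, so $r=0$. Thus small elements separate.
\end{proof}

\begin{Exa}[\textbf{Subrings of $\RR$ and integer polynomials}]
By \ref{thm:bdd}, a bounded archimedean domain in $\Set$ has the commutant property if and only if it contains a nonzero small element. A subring of $\RR$ other than $\ZZ$ contains an element of $(0,1)$, and a power of that element is small. So $\ZZ$ is the only subring of $\RR$, in the usual order, without the commutant property.

Next, order $\ZZ[t]$ pointwise on a real interval $[\alpha,\beta]$ with $\alpha<\beta$. If $\beta-\alpha<4$, then by a theorem of Fekete \cite{Fe} some nonzero integer polynomial has supremum norm less than $1$ there, and an even power of it is small. If $\beta-\alpha\ge4$, then by Chebyshev's theorem an integer polynomial of degree $n\ge1$ has norm at least $2((\beta-\alpha)/4)^n\ge2$, so only $0$ is small. Hence this ring has the commutant property if and only if $\beta-\alpha<4$.
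\end{Exa}

\begin{Exa}[\textbf{Unperforation cannot be omitted}]\label{exa:perf}
Let $\V$ be the category of sets equipped with equivalence relations $\equiv_m$ $(m\ge1)$, and of maps preserving each of them. It is complete, cocomplete and cartesian closed, with pointwise relations on function spaces, and $\G=\{1\}$ is generating. Let $R=\ZZ[t]\times\ZZ$, with $(q,n)\equiv_m(q',n')$ when $m$ divides $n-n'$. The subrig
$$S=\{(q,n)\mid q\ge0\text{ on }[0,1],\ \ 0\le n\le q(0)^2\},$$
with the restricted relations, makes $R$ a strong preordered ring, and $R(1)$ is bounded.

Both parts of \ref{thm:bdd}(2) fail. Indeed, $(2,0)+n(1,2)\in S$ for all $n\in\NN$ although $(1,2)\notin S$. Also, small elements have second coordinate $0$, so they do not separate $(1,0)$ from $(1,1)$.

Nevertheless $R$ has the commutant property. Taking $s=(j,j^2)$ and letting $j\to\infty$ shows that $R(1)$ satisfies (A). So $R$ satisfies (A) and (B), by \ref{rem:abc}. Condition (C) can be tested at stage $1$. Let $f:S\to S$ be an affine morphism, and write $\delta_f=(\delta_1,\delta_2)$. Every positive element has a denominator $((t-t^2)^k,0)$, so $\delta_1=0$ by \ref{lem:def}. The first coordinate of $f(j,j^2)$, evaluated at $t=0$, is therefore $O(j)$. Its second coordinate is then $O(j^2)$, and so $\delta_2(j,j^2)=O(j^2)$. But $\delta_2$ respects congruences and vanishes at $(0,0)$ and $(1,1)$, so $j^2(j^2-1)$ divides $\delta_2(j,j^2)$. Hence $\delta_2(j,j^2)=0$ for large $j$. It follows that each $\delta_2(q,n)$ is divisible by $j^2-n$ for all large $j$. Thus $\delta_f=0$, and \ref{thm:char} applies.
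\end{Exa}

\section{The commutant property for unbounded rings}\label{sec:wild}

In this section $\V=\Set$.

\begin{Par}[\textbf{Conditions on elements}]\label{par:dst}
The logic $L_{\omega_1\omega}$ allows quantification over elements together with countable conjunctions and disjunctions. In the language of preordered rings it expresses (A), (B), the existence of enough denominators, and all the hypotheses of \cite[10.6]{FD} and \ref{thm:bdd} for $\G=\{1\}$.

We use two standard facts. First, the structures with underlying set $\NN$ form a Polish space, in which the models of any sentence of $L_{\omega_1\omega}$ form a Borel set \cite[16.7]{Ke}. Second, let $\Sigma$ be the set of finite sequences of natural numbers. A \textit{tree} is a nonempty subset of $\Sigma$ closed under initial segments, and it is \textit{well-founded} if it has no infinite branch. The well-founded trees form a complete coanalytic, and hence non-Borel, subset of the space of trees \cite[27.1]{Ke}.
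\end{Par}

\begin{Thm}\label{thm:wild}
The preordered rings on $\NN$ with the commutant property form a complete coanalytic set, with respect to Borel reductions. Moreover, no sentence of $L_{\omega_1\omega}$ is equivalent to the commutant property on either of the following classes:
\begin{enumerate}
\item the countable rings of real-valued functions that contain $\frac12$, ordered pointwise;
\item the countable totally ordered commutative domains that contain $\frac12$.
\end{enumerate}
\end{Thm}

For the proof we associate a ring to each tree.

\begin{Par}[\textbf{The ring of a tree}]\label{par:tree}
Let $P=\QQ[t_\sigma\mid\sigma\in\Sigma]$. We give $P$ either of two orders: the pointwise order of functions on $\RR^\Sigma$, or the total order given by the sign of the leading coefficient for a fixed graded lexicographic ordering of the monomials. For both orders, the elements between $0$ and $1$ are constants, and every translation $t_\sigma\mapsto t_\sigma+d_\sigma$ by constants is monotone.

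Let $p_k=3$ for even $k$ and $p_k=5$ for odd $k$. For $p\in\{3,5\}$, fix an injective homomorphism $\theta_p:P\to\QQ_p$ sending every $t_\sigma$ into the ring $\ZZ_p$ of $p$-adic integers. This is possible because $\ZZ_p$ is uncountable.

Given a tree $T$, let $T'$ consist of those $\sigma\in\Sigma$ that dominate, term by term, some member of $T$ of the same length. Then $T'$ is a tree. If $T'$ has an infinite branch, then the members of $T$ dominated by it form an infinite, finitely branching tree. By K\"onig's lemma, $T'$ is therefore well-founded whenever $T$ is.

Put $x_\sigma=t_\sigma$ for $\sigma\in T'$ and $x_\sigma=0$ otherwise. Write $\sigma i$ for $\sigma$ followed by $i\in\NN$. With $p=p_{|\sigma|}$, let $a_{\sigma i}\in\{0,\dots,p^i-1\}$ be congruent to $\theta_p(x_\sigma-x_{\sigma i})$ modulo $p^i$, and define $v_{\sigma i}\in P$ by
\begin{equation}\label{eq:v}
x_\sigma=x_{\sigma i}+a_{\sigma i}+p^iv_{\sigma i}.
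\end{equation}
Let $R_T$ be the subring of $P$ generated by $\frac12$ and all the $x_\sigma$ and $v_{\sigma i}$, with the order inherited from $P$. For both $p=3$ and $p=5$, the map $\theta_p$ sends every generator into $\ZZ_p$. Hence
\begin{equation}\label{eq:haus}
\textstyle\bigcap_{i}\,p^iR_T=0\qquad(p=3,5).
\end{equation}
\end{Par}

\begin{Lem}\label{lem:wf}
If $T$ is well-founded, then $R_T$ has the commutant property.
\end{Lem}
\begin{proof}
Let $Z$ be the set of all $z\in R_T$ such that $L(zy)=zL(y)$ for all $y\in R_T$ and all additive $L:R_T\to R_T$. This is a subring. We show by well-founded induction on $T'$ that every $x_\sigma$ lies in $Z$. Suppose that $x_{\sigma i}\in Z$ for all $i$, and let $p=p_{|\sigma|}$. By \eqref{eq:v},
$$L(x_\sigma y)-x_\sigma L(y)=p^i\bigl(L(v_{\sigma i}y)-v_{\sigma i}L(y)\bigr)$$
for every $i$, so $x_\sigma\in Z$ by \eqref{eq:haus}. Every element of $R_T$ has a nonzero integer multiple in the subring generated by the $x_\sigma$, and $R_T$ is torsion-free. Hence $Z=R_T$. In particular, an additive endomorphism of $R_T$ that vanishes at $1$ is zero.

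Let $S=(R_T)_+$ and let $f:S\to S$ be affine. Since $\frac12\in S$,
$$\tfrac12\delta_f(x+y)=\delta_f\bigl(\tfrac{x+y}2\bigr)=\tfrac12\bigl(\delta_f(x)+\delta_f(y)\bigr),$$
so $\delta_f$ is additive. The identity $r=(\frac{r+1}2)^2-(\frac{r-1}2)^2$ shows that $R_T=S-S$. Thus $\delta_f$ extends to an additive endomorphism of $R_T$ vanishing at $1$, and $\delta_f=0$. This proves (C).

Condition (B) holds by \ref{rem:abc}. The pointwise order is archimedean and so satisfies (A). In the total order, if $u<0$ then $u_0+t_\varnothing^ku<0$ for large $k$, so (A) holds there too. Now apply \ref{thm:char}.
\end{proof}

\begin{Lem}\label{lem:if}
If $T$ has an infinite branch, then $R_T$ does not have the commutant property.
\end{Lem}
\begin{proof}
Let $(\beta_0,\beta_1,\dots)$ be a branch, and let $K\subseteq T'$ be the tree of all $\sigma$ with $\sigma_j\ge\beta_j$ for all $j<|\sigma|$. We define integers $d_\sigma$ so that $p_k^{\beta_k}$ divides $d_\sigma$ whenever $|\sigma|=k$. Put $d_\sigma=0$ for $\sigma\notin K$, and $d_\varnothing=p_0^{\beta_0}$. If $\sigma\in K$ has length $k$ and $i\ge\beta_k$, use the Chinese remainder theorem to choose $d_{\sigma i}$ with
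$$d_{\sigma i}\equiv d_\sigma\pmod{p_k^{\,i}},\qquad d_{\sigma i}\equiv0\pmod{p_{k+1}^{\,\beta_{k+1}}}.$$
The first congruence then holds for every $\sigma\in\Sigma$ of length $k$ and every $i$. Indeed, if $\sigma\in K$ and $i<\beta_k$, then $d_{\sigma i}=0$ and $p_k^i$ divides $d_\sigma$. If $\sigma\notin K$, then both integers are zero.

Let $\alpha:P\to P$ be the translation $t_\sigma\mapsto t_\sigma+d_\sigma$. Then $\alpha(x_\sigma)=x_\sigma+d_\sigma$ for all $\sigma$, and by \eqref{eq:v} each $\alpha(v_{\sigma i})-v_{\sigma i}$ is an integer. So $\alpha$ maps $R_T$ into itself. By \ref{par:tree}, $\alpha$ is monotone and fixes the coefficients of every convex combination, so it restricts to an affine map $(R_T)_+\to(R_T)_+$. This map fixes $0$ and $1$ but moves $t_\varnothing^2$. Hence (C) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wild}]
Conditions (A) and (B) are Borel, and (C) is obtained from a Borel condition by universal quantification over pairs of maps $\NN\to\NN$. By \ref{thm:char}, the set in question is coanalytic.

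Each generator of $R_T$ depends on the membership in $T$ of only finitely many sequences, so $\{T\mid q\in R_T\}$ is open for every $q\in P$. Listing the infinite set $R_T$ according to a fixed enumeration of $P$ therefore gives a Borel map from trees to preordered rings on $\NN$. By \ref{lem:wf} and \ref{lem:if}, this map reduces well-foundedness to the commutant property, which proves completeness.

According to the order chosen on $P$, all the $R_T$ lie in class 1 or all lie in class 2. A sentence of $L_{\omega_1\omega}$ equivalent to the commutant property on that class would make the set of well-founded trees Borel, contrary to \ref{par:dst}.
\end{proof}

\end{document}
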